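# Divergent weighted timed games: a short proof and the exact complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Busatto-Gaston, Monmege and Reynier stated in 2017 that divergence of weighted timed games is PSPACE-complete, and that the value problem for divergent games is EXPTIME-hard and in 2-EXPTIME. Their journal version weakens the last bound to 3-EXPTIME. We give a short proof of the corrected theorem with a better upper bound, which lies inside 2-EXPSPACE. We also prove a matching lower bound. In particular, the value problem is 2-NEXPTIME-hard, so the bound printed in 2017 is false unless 2-EXPTIME = 2-NEXPTIME.

## 1. Introduction

### Previous results

The main theorem of [BMR17] reads:

> The value problem over divergent weighted timed games is decidable in 2-EXPTIME, and is EXPTIME-hard. Moreover, deciding if a given weighted timed game is divergent is a PSPACE-complete problem.

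It extends results of [BCFL04, ABM04] on non-negative weights. The proof compares the signs of cycles using folded orbit graphs and approximations of corner plays. It then solves the strongly connected components one at a time, dualising the negative ones. Its running time rests on an estimate, quoted from [ABM04], of the number of affine pieces created by value iteration.

The journal version [BMR23] gives corrected proofs, using a semi-unfolding of the game and a new analysis of the acyclic case. Its upper bound is **3-EXPTIME** and its lower bound is EXPTIME-hardness. It still lists 2-EXPTIME for non-negative weights. I know of no better bounds and no shorter proof.

### What is new

Let $\mathcal C$ be the class of languages decided by alternating Turing machines in time $2^{2^{\mathrm{poly}}}$ with $2^{\mathrm{poly}}$ alternations. Then
$$\text{2-EXPTIME}\subseteq\text{2-NEXPTIME}\subseteq\mathcal C\subseteq\text{2-EXPSPACE}\subseteq\text{3-EXPTIME}.$$

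**Theorem A.** Deciding whether a weighted timed game is divergent is PSPACE-complete. The value problem for divergent weighted timed games is in $\mathcal C$ and is EXPTIME-hard.

**Theorem B.** The value problem for divergent weighted timed games is $\mathcal C$-hard under polynomial-time reductions, even with non-negative weights and a fixed number of clocks.

**I do not prove the 2-EXPTIME clause of the 2017 statement.** By Theorems A and B, that clause is *equivalent* to the collapse $\mathcal C=\text{2-EXPTIME}$. Theorem A proves every other clause and replaces this one by the optimal bound. Section 6 shows, unconditionally, that the estimate behind the 2-EXPTIME claim is false.

The simplified proof is Sections 3 and 4. One pigeonhole argument replaces the folded orbit graphs. A second bounds the horizon of the whole game at once, with no components, dual games or semi-unfolding. The bounded game is then written as one sentence about real addition, so piecewise affine functions are never manipulated. Sections 5 and 6 serve only to show that the upper bound cannot be improved.

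The proof uses standard facts about regions, finite reachability and Büchi games, and difference constraints. It also uses the following classical theorem.

**Real addition** [FR75, Ber80]. The truth of a first-order sentence of length $\ell$ over $(\mathbb R,+,<,0,1)$ can be decided by an alternating machine in time $2^{\mathrm{poly}(\ell)}$ with $O(\ell)$ alternations.

Several ideas are borrowed. Lemma 1 is the corner-point abstraction [BBL08, BBBR07]. Reduction to a bounded horizon goes back to [BCFL04]. Detecting the value $-\infty$ on the region graph, and bounding the horizon through a bound on finite values, come from [BMR18, BMR23]. What we need of these ideas is proved below.

## 2. Definitions

We use the model of [BMR17], with numbers written in binary.

A *weighted timed game* has a finite nonempty set $X$ of clocks and finitely many states, each owned by Min or Max. Some states of Min are *targets*. There are finitely many transitions $\delta=(s,g,Y,s')$. The guard $g$ is a conjunction of comparisons of clocks with natural numbers, and $Y\subseteq X$. States and transitions have integer weights $\mathrm{wt}$; the weight of a state is called its *rate*. Clocks are bounded: every guard implies that all clocks are at most $M$.

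A *configuration* is a pair $c=(s,\nu)$ with $\nu\in[0,M]^X$. If $d\ge0$ and $\nu+d$ satisfies $g$, there is a *move* along $\delta$ from $c$ to $(s',(\nu+d)[Y:=0])$, of weight $d\cdot\mathrm{wt}(s)+\mathrm{wt}(\delta)$. We write $c\xrightarrow{w}c'$ for a move of weight $w$. Every configuration is assumed to have a move. Fix an integer $B\ge1$, at most exponential in the input size, that bounds $|w|$ for all moves.

A *play* is a sequence of consecutive moves, each chosen by the owner of the current state. Its payoff is the weight accumulated up to the first target, or $+\infty$ if it meets none. The value $\mathrm{Val}(c)$ is the infimum over Min's strategies of the supremum over Max's strategies of the payoff from $c$. The *value problem* asks whether $\mathrm{Val}(c)\le\alpha$, given a rational configuration $c$ and $\alpha\in\mathbb Z\cup\{\pm\infty\}$.

Splitting off the first move gives $\mathrm{Val}=\mathcal F(\mathrm{Val})$, where $\mathcal F$ is the monotone operator
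$$\mathcal F(U)(c)=\begin{cases}0&\text{at targets},\\ \inf_{c\xrightarrow{w}c'}\,(w+U(c'))&\text{at Min's other configurations},\\ \sup_{c\xrightarrow{w}c'}\,(w+U(c'))&\text{at Max's configurations}.\end{cases}$$

The *region graph* $\mathcal R$ has the pairs (state, clock region) as vertices, and $[c]$ denotes the vertex containing $c$. It has an edge $q\xrightarrow{\delta}q'$ if some configuration in $q$ has a move along $\delta$ into $q'$. We use these facts from [AD94].

- The number $N$ of vertices is at most exponential. Vertices and edges can be written down and recognised in polynomial space.
- Each region is defined by strict and non-strict integer bounds on clocks and on their differences.
- If $q\xrightarrow{\delta}q'$, then *every* configuration in $q$ has a move along $\delta$ into $q'$.

By the last fact, walks and strategies in $\mathcal R$ can be followed in the timed game from any configuration of their first vertex.

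A *cycle* is a nonempty closed walk, not necessarily simple. The game is *divergent* if no finite play following a cycle of $\mathcal R$ has weight in $(-1,1)$. In a divergent game, the accumulated weights at two visits to the same vertex therefore differ by at least 1. This gives our pigeonhole principle:

> **(P)** Let $I$ be an open interval of integer length $L$. A play of a divergent game visits each vertex of $\mathcal R$ at most $L$ times with accumulated weight in $I$.

## 3. Signs, and deciding divergence

The *corner graph* $\Gamma$ has the vertices $(q,v)$, where $q$ is a vertex of $\mathcal R$ and $v$ is an integer point in the closure of its region. We say that $(q,v)$ lies *above* $q$. For each edge $q\xrightarrow{\delta}q'$, the graph $\Gamma$ has an edge $(q,v)\to(q',v')$ for each move along $\delta$ from $v$ to $v'$ with integer delay, where the guard is made non-strict. The edge has the weight of that move.

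**Lemma 1.** The weights of the plays following a finite walk $\pi$ of $\mathcal R$ form a nonempty interval. Its endpoints are the least and greatest weights of walks of $\Gamma$ above $\pi$.

*Proof.* Describe a play by the dates $0=t_0\le t_1\le\dots\le t_k$ of its start and its moves, and by the numbers $t_x=-\nu(x)$, where $\nu$ is its first valuation. Every clock value along the play is a difference of two of these variables. So the plays following $\pi$ form a nonempty bounded convex set, defined by difference constraints with integer bounds. The weight is an affine function on this set.

The closure of the set is obtained by making the constraints non-strict. Its vertices are integral, because difference constraints are totally unimodular. Its integer points are exactly the walks of $\Gamma$ above $\pi$. ∎

In a divergent game, each cycle is therefore *positive* (all its plays weigh at least 1) or *negative* (all weigh at most $-1$).

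**Lemma 2.** In a divergent game, all cycles starting at a given vertex $q$ have the same sign.

*Proof.* Suppose $\pi^+$ is a positive and $\pi^-$ a negative cycle at $q$. Let $L$ bound the absolute weight of the plays following either one. Build an infinite play from $q$ by repeating this rule: follow $\pi^+$ if the accumulated weight is at most 0, and follow $\pi^-$ otherwise. After each repetition the play is in $q$ with accumulated weight in $[-L,L]$. This contradicts (P). ∎

Call a vertex *negative* if a negative cycle starts at it.

### Divergence is in PSPACE

In an arbitrary game, call $q$ *low* if some nonempty walk of $\Gamma$ that starts and ends above $q$ has weight at most 0. Call $q$ *high* if some such walk has weight at least 0.

If a play following a cycle at $q$ has weight in $(-1,1)$, then $q$ is both low and high, by Lemma 1 and because weights in $\Gamma$ are integers. If the game is divergent, Lemmas 1 and 2 show that no vertex is both, and that the low vertices are exactly the negative ones. So it suffices to test "low", and symmetrically "high", in polynomial space.

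Let $N'$ be the number of vertices of $\Gamma$, which is at most exponential. Take a shortest walk witnessing that $q$ is low. If it is longer than $N'$, it contains a cycle of length at most $N'$, whose weight is negative by minimality. We then get another witness by taking a simple path to this cycle, going round it $2N'B$ times, and taking a simple path to the endpoint.

Hence some witness has length at most $2N'+2N'^2B$. We can guess it edge by edge, storing its length and weight in binary. Savitch's theorem finishes the argument.

### Divergence is PSPACE-hard

We adapt the reduction in [BMR17]. It is PSPACE-hard to decide whether a timed automaton can reach a state $s_f$ from $(s_0,\mathbf 0)$ [AD94]. We may assume that clocks are bounded. Indeed, a shortest run has at most exponentially many moves, and each delay can be capped at the largest constant plus one.

Delete the transitions leaving $s_f$, and add the following transitions, guarded only by the clock bound:

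- a *return* from $s_f$ to $s_0$ and a loop at $s_f$, both resetting all clocks;
- a transition to a new sink from every state, including the sink.

All rates are 0. The loop at $s_f$ has weight $-1$, and all other transitions have weight 1.

If $s_f$ is reachable, take the return, a run to $s_f$, and the right number of loops. This is a play of weight 0 from $(s_f,\mathbf 0)$ to itself, so the game is not divergent.

If $s_f$ is unreachable, no cycle of $\mathcal R$ uses the return. Each cycle then uses only weights 1 or only weights $-1$, so the game is divergent.

## 4. The value problem

Fix a divergent game, and regard $\mathcal R$ as a finite game graph.

Let $A$ be the set of vertices from which Min can force a visit to a target. From $A$ she can do so in fewer than $N$ moves. Outside $A$, Max can keep the play outside $A$ forever, so the value there is $+\infty$.

Let $D\subseteq A$ be the set from which Min can force the walk to stay in $A$, avoid the targets, and visit negative vertices infinitely often. This is a Büchi game, once the targets and the vertices outside $A$ are made absorbing and losing for Min. Finite Büchi games are positionally determined and solvable in polynomial time. So $D$ is computable in exponential time.

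**Lemma 3.** If $[c]\in D$ then $\mathrm{Val}(c)=-\infty$. Otherwise $\mathrm{Val}(c)\ge-NB$.

*Proof.* From $D$, let Min follow her Büchi strategy. Some negative vertex recurs forever, and by Lemma 2 the accumulated weight drops by at least 1 between visits to it. Min can therefore wait until the weight is as low as she likes. She is still in $A$, and can then reach a target at an extra cost of at most $NB$.

From outside $D$, let Max follow his positional winning strategy while in $A$, and never let the play re-enter $A$ once it is outside. Consider a resulting play up to its first target, if there is one. It stays in $A$. It repeats no negative vertex, since looping forever between two such visits would defeat Max's positional strategy.

Cut this play as follows: go from the current vertex to its last occurrence, take one more move, and repeat. This produces fewer than $N$ single moves, together with pieces that follow cycles at non-negative vertices. Those pieces have positive weight, so the total is at least $-NB$. ∎

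Let $U_0$ be $-\infty$ on the configurations in $D$ and $+\infty$ elsewhere. Put $U_{k+1}=\mathcal F(U_k)$.

**Lemma 4.** $\mathrm{Val}=U_H$ for $H=N+2N^2B$.

*Proof.* Three facts follow by induction.

- $U_k\ge\mathrm{Val}$, by Lemma 3 and monotonicity.
- $U_k=-\infty$ on $D$, because $D$ contains no target and Min can keep the play in $D$.
- $U_k\le NB$ on $A$ when $k\ge N$, because Min can force a target in fewer than $N$ moves.

Suppose that $\mathrm{Val}(c)<b<U_{k+1}(c)$ for a real number $b$. Then $c$ is not a target, and some move $c\xrightarrow{w}c'$ satisfies
$$\mathrm{Val}(c')<b-w<U_k(c').$$
Indeed, if Min owns $c$, the left inequality holds for some move and the right one for all moves. If Max owns $c$, it is the other way round.

Now suppose that $\mathrm{Val}(c_0)<b<U_H(c_0)$. Repeating this step gives a play $c_0,\dots,c_{H-N}$, with accumulated weights $w_i$, such that
$$\mathrm{Val}(c_i)<b-w_i<U_{H-i}(c_i).$$
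The left inequality forces $[c_i]\in A$, so $b-w_i<NB$. The right one forces $[c_i]\notin D$, so $b-w_i>-NB$ by Lemma 3. By (P), the play has at most $N\cdot2NB$ positions. But it has $2N^2B+1$. ∎

### The upper bound

The threshold $+\infty$ is trivial, and Lemma 3 decides the threshold $-\infty$.

For finite thresholds, number the states, so that a configuration is a tuple of reals. The predicates $\mathrm{Target}(c)$, $\mathrm{Max}(c)$ (Max owns $c$) and $c\xrightarrow{w}c'$ have polynomial-size definitions over $(\mathbb R,+,<,0,1)$. Binary coefficients are expressed by repeated doubling.

We define formulas $\Phi_k(c,b)$ expressing $U_k(c)\le b$. The formula $\Phi_0$ lists the regions in $D$. The formula $\Phi_{k+1}(c,b)$ says that either $c$ is a target and $b\ge0$, or $c$ is not a target and
$$\forall\varepsilon>0\ \exists w_1,c_1\ \Big[\,c\xrightarrow{w_1}c_1\ \wedge\ \forall w,c',b'\ \big(\theta\to\Phi_k(c',b')\big)\Big],$$
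where $\theta$ is
$$c\xrightarrow{w}c'\ \wedge\ \big(\mathrm{Max}(c)\vee(w,c')=(w_1,c_1)\big)\ \wedge\ b'=b+\varepsilon-w.$$
For each $\varepsilon>0$, this asks that $w+U_k(c')\le b+\varepsilon$ hold for some move if Min owns $c$, and for all moves if Max does. So it expresses $U_{k+1}(c)\le b$.

Since $\Phi_k$ occurs only once in $\Phi_{k+1}$, the sentence $\Phi_H(c,\alpha)$ has exponential length and can be written in exponential time. By Lemma 4, it is true exactly when $\mathrm{Val}(c)\le\alpha$. The theorem on real addition places the value problem in $\mathcal C$.

### EXPTIME-hardness

This follows from Theorem B, but the direct reduction of [BMR17] is shorter. Reachability timed games are EXPTIME-hard [JT07]. Give every state rate 0 and every transition weight 1. The game is divergent, and Min can force a target exactly when the value is at most $N$, or any larger finite threshold.

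This proves Theorem A. ∎

## 5. The matching lower bound

We first show that divergent games can evaluate recursive positive formulas to exponential depth. We then use such formulas to simulate $\mathcal C$.

Storing numbers in periodically reset clocks and testing them with weights is familiar from undecidability proofs [BBM06]. Repeated doubling is the method of [FiR74]. A related use of it for recursion-free Horn clauses appears in [RHK13].

### 5.1 Games evaluate programs

A *program* with registers $v=(v_1,\dots,v_r)\in[0,1]^r$ is a finite directed graph, possibly with cycles. Each node is one of the following:

- a *test* $\ell(v)\le0$, with no successor, where $\ell$ is affine with integer coefficients;
- $\vee$ or $\wedge$, with two successors;
- $\exists v_j$ or $\forall v_j$, with one successor.

Quantifiers range over $[0,1]$. A node $p$ unfolds into formulas $p^k(v)$. The formula $p^0$ is false. The formula $p^{k+1}$ is the test at $p$, or the operator at $p$ applied to the formulas $q^k$ of its successors $q$.

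**Lemma 5.** Given a program with $r\ge2$ registers and a number $K\ge2$ in binary, one can construct in polynomial time an integer $\alpha$ and a divergent game with $r+2$ clocks and non-negative weights such that
$$\mathrm{Val}(c_K(p,v))\le\alpha\iff p^K(v).$$
Here $c_K(p,v)$ is an explicit configuration whose valuation is affine in $v$.

*Proof.* The clocks are $x_1,\dots,x_r,u,t$, and $t$ is never reset. Every guard includes the condition that all clocks are at most $M=rK$.

*States and transitions.* Each node $p$ gets a chain of states $a_1,b_1,\dots,a_r,b_r$.

- The transition $a_j\to b_j$ resets $x_j$. Its guard is $u\le1$ if $p$ quantifies $v_j$, and $x_j=r$ otherwise.
- The transition $b_j\to a_{j+1}$ has guard $u=1$ and resets $u$. From $b_r$, such a transition leads to the first state of each successor of $p$, or to the target if $p$ is a test.

Max owns $a_j$ if $p$ is $\forall v_j$, and $b_r$ if $p$ is $\wedge$. Min owns all other states.

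*Weights.* Let $E$ bound the absolute values of the coefficients of all tests, and put $\alpha=(r+1)E$. In the chain of a test with $\ell(v)=\ell_0+\sum_j\ell_jv_j$, state $a_j$ has rate $E+\ell_j$, state $b_j$ has rate $E$, and the last transition has weight $E+\ell_0$. All other weights in the chains are 0.

To avoid deadlocks, the owner of a chain state may always *resign*, by a transition of weight 0. Min resigns to a non-target sink, and Max resigns to the target. The sink and the target have rate 0 and a loop of weight 1. Resigning yields $+\infty$ for Min and 0 for Max, so it does not affect the value when another move exists.

*Divergence.* A closed walk through the chains takes at least two transitions that test $u=1$ and reset $u$. It therefore increases $t$ by at least 1, and cannot return to the same region. So every cycle of $\mathcal R$ consists of loops of weight 1.

*Correctness.* For $0\le k\le K$, let $c_k(p,v)$ be the first state of the chain of $p$, with
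$$u=0,\qquad t=r(K-k),\qquad x_j=r-(j-1)-v_j .$$
Put $V_k(p,v)=\mathrm{Val}(c_k(p,v))$.

If $k=0$, no time can pass. Max, if he owns $a_1$, can move to $b_1$, where Min must resign. Hence $V_0=+\infty$.

Let $k\ge1$. The play enters $a_j$ after $j-1$ time units, with $u=0$ and $x_j=r-v_j$. The delay $v'_j$ there must equal $v_j$, unless $p$ quantifies $v_j$, in which case the owner chooses it freely in $[0,1]$. The delay in $b_j$ is $1-v'_j$. No clock exceeds $M$, since $x_j\le r+1$ and the chain takes $r$ time units.

For a test, this gives $V_k(p,v)=\alpha+\ell(v)$. For any other node, the chain leads at no cost to $c_{k-1}(q,v')$ for a successor $q$. So $V_k$ is obtained from $V_{k-1}$ by $\min$, $\max$, $\inf_{v_j}$ or $\sup_{v_j}$, according as $p$ is $\vee$, $\wedge$, $\exists v_j$ or $\forall v_j$.

By induction, each $V_k(p,\cdot)$ is continuous on $[0,1]^r$ or identically $+\infty$. All the infima are therefore attained. A second induction gives $V_k(p,v)\le\alpha\iff p^k(v)$. ∎

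### 5.2 Programs simulate $\mathcal C$

**Normal form.** Let $L\in\mathcal C$. There are a polynomial $P$ and a deterministic polynomial-time one-tape machine $T$ such that, for every input $a$, with $n=2^{P(|a|)}>|a|$,
$$a\in L\iff\exists w_1\forall w_2\cdots\exists w_{2n-1}\forall w_{2n}:\ T\text{ accepts }a\#w_{2n}\cdots w_1 .\tag{1}$$
The $w_j$ range over *blocks*, meaning bit strings of length $2^n$. Block $w_j$ lists the choices of the alternating machine in its $j$-th phase, and $T$ simulates the machine with these choices. Choose $m=O(n)$, with $m\ge n$, so that $2^m$ bounds both the length of the input of $T$ and its running time.

Write configurations of $T$ over a fixed alphabet $\Sigma=\{0,\dots,\beta-1\}$. The letter 0 is the blank, and the scanned cell is marked with the state. One step applies a local rule $f:\Sigma^3\to\Sigma$ with $f(0,0,0)=0$. We may assume that on acceptance $T$ erases its tape and the mark disappears, whereas on rejection the mark stays forever. Then $T$ accepts exactly when everything is blank after $2^m$ steps.

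Fix also a map $h$ from $\Sigma$ onto the two letters that represent bits.

Code a word $e_1\cdots e_k$ by $\langle e_1\cdots e_k\rangle=\sum_je_j\beta^{-j}\in[0,1)$. Distinct words of the same length have distinct codes. All variables below range over $[0,1]$.

**Shifts and concatenation.** Define
$$\begin{aligned}
\mathrm{Shift}_0(x,y)&:=(\beta y=x),\\
\mathrm{Shift}_{i+1}(x,y)&:=\exists z\,\big(\mathrm{Shift}_i(x,z)\wedge\mathrm{Shift}_i(z,y)\big).
\end{aligned}$$
Then $\mathrm{Shift}_i(x,y)$ means $y=\beta^{-2^i}x$. Use the abbreviation
$$\mathrm{Cat}_i(x,y,z):=\exists y'\,\big(\mathrm{Shift}_i(y,y')\wedge z=x+y'\big).$$
If $x$ codes a word of length $2^i$ and $y$ codes any word, this says that $z$ codes their concatenation.

**Letterwise maps.** Let $g\in\{f,h\}$ have arity $k$. For $(k+1)$-tuples define
$$\begin{aligned}
\mathrm{Map}^g_0(\bar z)&:=\bigvee_{\bar e\in\Sigma^k}\beta\bar z=(\bar e,g(\bar e)),\\
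\mathrm{Map}^g_{i+1}(\bar z)&:=\exists\bar x,\bar y\,\Big(\mathrm{Map}^g_i(\bar x)\wedge\mathrm{Map}^g_i(\bar y)\wedge\bigwedge_{j=1}^{k+1}\mathrm{Cat}_i(x_j,y_j,z_j)\Big).
\end{aligned}$$
By induction, $\mathrm{Map}^g_i$ says that its arguments code words of length $2^i$, and that the last word is the letterwise image of the others under $g$.

**Running the machine.** Define
$$\begin{aligned}
\mathrm{Run}_0(x,y)&:=\mathrm{Map}^f_{m+2}(x/\beta^2,\;x/\beta,\;x,\;y),\\
\mathrm{Run}_{i+1}(x,y)&:=\exists z\,\big(\mathrm{Run}_i(x,z)\wedge\mathrm{Run}_i(z,y)\big).
\end{aligned}$$
Suppose $x$ codes a configuration $e_1\cdots e_k$ with $k\le2^{m+2}-2$, extended by blanks on both sides. Then $\mathrm{Run}_0(x,y)$ says that the $j$-th letter of $y$ is $f(e_{j-2},e_{j-1},e_j)$. So $y$ codes the next configuration, moved one cell to the right, and its length is at most $k+2$.

Starting from length at most $2^m$, the length stays at most $3\cdot2^m\le 2^{m+2}-2$ for $2^m$ steps. Hence, when $x$ codes an initial configuration from (1), $\mathrm{Run}_m(x,0)$ says that $T$ accepts.

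**Quantifying over blocks.** Programs have no negation, so we cannot restrict a universal quantifier to codes of blocks. Instead we let every real number select a block. Use the abbreviation
$$\mathrm{Push}(y,z,z'):=\exists x,w,d\,\big(\mathrm{Map}^h_n(x,w)\wedge\mathrm{Shift}_n(1,d)\wedge x\le y\le x+d\wedge\mathrm{Cat}_n(w,z,z')\big).$$
As $x$ ranges over the codes of words of length $2^n$, the intervals $[x,x+\beta^{-2^n}]$ cover $[0,1]$ and have disjoint interiors.

Let $z=\langle e\rangle$ for a word $e$. For every $y$, the set of $z'$ satisfying $\mathrm{Push}(y,z,z')$ is nonempty and consists of codes $\langle we\rangle$ with $w$ a block. Conversely, for each block $w$, the midpoint $y$ of a suitable interval makes this set exactly $\{\langle we\rangle\}$. So, for either quantifier $Q$ and any property $\varphi$,
$$Qy\ \exists z'\,\big(\mathrm{Push}(y,z,z')\wedge\varphi(z')\big)\iff Q\text{ block }w:\ \varphi(\langle we\rangle).\tag{2}$$

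Let $\hat a$ be the word $a\#$ with its first cell marked by the initial state of $T$. Define
$$\begin{aligned}
\mathrm{Win}_0(z)&:=\mathrm{Run}_m\big(\langle\hat a\rangle+\beta^{-|\hat a|}z,\;0\big),\\
\mathrm{Win}_{i+1}(z)&:=\exists y\,\exists z'\,\Big(\mathrm{Push}(y,z,z')\wedge\forall y'\,\exists z''\,\big(\mathrm{Push}(y',z',z'')\wedge\mathrm{Win}_i(z'')\big)\Big).
\end{aligned}$$
By (1) and (2), $a\in L$ if and only if $\mathrm{Win}_n(0)$ holds.

**Turning the definitions into a program.** There are five families: Shift, $\mathrm{Map}^f$, $\mathrm{Map}^h$, Run and Win. Each has a base formula and a step formula that is uniform in $i$. All indices needed are at most $J=m+2$.

Pass the index as an extra argument $\lambda=i/J$, and give each family $Z$ the single definition
$$Z(\lambda,\bar x):=(\lambda=0\wedge\text{base})\ \vee\ \exists\mu\,(J\lambda=J\mu+1\wedge\text{step}).$$
Here calls with index $i$ receive $\mu$. Calls with the fixed indices $n$, $m$, $m+2$ receive $n/J$, $m/J$, $1$.

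Take the syntax trees of these five definitions and of the initial call $\mathrm{Win}(n/J,0)$. Replace each call $Z(\bar\tau)$ by
$$\exists\bar y\,\big(\bar y=\bar\tau\wedge\exists\bar z\,(\bar z=\bar y\wedge Z)\big).$$
In this formula $\bar y$ are spare registers, $\bar z$ are the parameters of $Z$, and the final $Z$ is an edge to the root of its definition. Write each equality as two tests, and clear denominators.

The result is a program of size polynomial in $|a|$, because $J$ and $\beta^{|\hat a|}$ have polynomially many bits. Its number of registers is an absolute constant. Let $s$ be its number of nodes.

Order the $5(J+1)$ pairs (family, index) lexicographically, with the families in the order listed above. Every call in the definition of a pair goes to an earlier pair. By induction, if $(Z,i)$ is the $k$-th pair, then the root of $Z$, unfolded to any depth at least $ks$, defines $Z_i$ at $\lambda=i/J$.

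Let $p$ be the root of the initial call and let $K=6(J+1)s$. Then $p^K(\mathbf 0)$ holds exactly when $a\in L$. Since $K$ has polynomially many bits, Lemma 5 completes a polynomial-time reduction. This proves Theorem B. ∎

## 6. Where the 2-EXPTIME argument fails

The analysis in [BMR17] assumes that the $i$-th iterate of $\mathcal F$, started at $+\infty$, has a number of affine pieces linear in the size of $\mathcal R$ and singly exponential in $i$. Our construction refutes this without any complexity assumption.

Fix $\Sigma$ and $h$. Compile the formula $\exists w\,\mathrm{Map}^h_n(v_1,w)$ as above, with $J=n$ and $K=O(n)$, and apply Lemma 5. The game has size $O(\log n)$, and its region graph has size polynomial in $n$.

Let $v_1$ range over $[0,1]$, with the other registers fixed. This gives a segment of configurations. Any play from this segment that reaches the target does so in $O(n)$ moves, so on the segment $\mathrm{Val}$ equals an iterate of index $O(n)$.

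Exactly $\beta^{2^n}$ points of the segment satisfy $\mathrm{Val}\le\alpha$. A convex piece on which the iterate is affine contains at most one of them, since otherwise a whole subsegment would satisfy the inequality. So at least $\beta^{2^n}$ pieces are needed. This number is doubly exponential in the number of iterations and triply exponential in the size of the game.

The 2-EXPTIME bound does hold if the number of clocks is fixed and the constants and weights are written in unary. Then $N$, $B$ and the length of $\Phi_H$ are polynomial, so Section 4 places the problem in EXPSPACE.
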